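\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\spp}{\sigma_{\rm pp}^{\rm inel}}
\newcommand{\snn}{\sigma_{\rm nn}^{\rm inel}}
\newcommand{\seff}{\sigma_{\rm nn}^{\rm eff}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{How far can shadowing lower the nucleon-nucleon cross section of the Glauber model?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The yields of electroweak bosons in Pb+Pb collisions have been read as evidence that shadowing lowers the nucleon-nucleon cross section of the Glauber model from 70~mb to about 41.5~mb. In this letter we derive a sharp lower limit on this parameter, valid for every shadowing mechanism that leaves a nucleus at least as opaque as each of its nucleons. Black-disc nucleons allow no suppression at all. With a profile matched to elastic proton-proton scattering, and the nuclear geometry of the original fit, the parameter stays above 50~mb. We narrow its empirical range to 50--66~mb, give the consequences for peripheral collisions, and show that shadowing of finite transverse range produces no suppression in the limit of large nuclei.
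\end{abstract}

\maketitle

\section{Introduction}

Hard-process yields in heavy-ion collisions are usually quoted per inelastic event. To compare them with perturbative QCD one divides by the mean nuclear overlap $\langle T_{AA}\rangle$, which is computed in a Monte-Carlo (MC) Glauber model \cite{Miller,dEL}. Two nucleons of this model collide when their transverse distance is below $(\snn/\pi)^{1/2}$, and $\snn$ is normally set to the proton-proton value $\spp$.

Eskola, Helenius, Kuha and Paukkunen \cite{EHKP} treated $\snn$ as a free parameter. From the ATLAS $W^\pm$ and $Z$ data at $\sqrt{s_{\rm nn}}=5.02$~TeV \cite{ATLASW,ATLASZ} they obtained
\begin{equation}
\snn=41.5^{+16.2}_{-12.0}~{\rm mb},
\label{eq:fit}
\end{equation}
to be compared with $\spp=70$~mb. They attributed the difference to nuclear shadowing, with support from an eikonal minijet model. If this is right, peripheral nuclear modification ratios change by tens of percent.

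Later work has offered alternatives without ruling the mechanism out. Jonas and Loizides \cite{JL} described the same data with a 3\% bias in the centrality anchor point, although they also found a comparable shadowing of $\snn$ in \textsc{hijing}. The CMS $Z$ data \cite{CMSZ} and the ALICE $W^\pm$ data \cite{ALICEW} do not show the peripheral excess. ALICE has measured $\sigma_{\rm PbPb}=7.67\pm0.25$~b \cite{ALICElumi}, which agrees with the usual Glauber value but lies only 1.5 standard deviations above the value implied by Eq.~(\ref{eq:fit}). The dependence of $\sigma_{\rm PbPb}$ on the nucleon width and on the nuclear surface has been studied in Refs.~\cite{NvdS,Xu}.

Here we ask whether any shadowing mechanism can produce Eq.~(\ref{eq:fit}). We start from the known observation that nucleons can screen each other but not themselves. Kopeliovich {\it et al.} \cite{KLPS} and Alvioli, Drescher and Strikman \cite{ADS} used it to bound nuclear parton densities from below. We apply it to the collision probability and obtain the smallest nucleus-nucleus cross section that it permits. The minimum lies above the central value of the fit. We then show that even the suppression which remains allowed requires, in large nuclei, shadowing of unlimited transverse range. No new simulation is used. The numbers follow from published results and elementary quadratures.

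\section{Lower limit on the suppression}
\label{sec:limit}

Let ${\bf s}_i$ and ${\bf t}_j$ be the transverse positions of the nucleons in the two nuclei, measured from their centres. At impact parameter ${\bf b}$ the pair distances are $b_{ij}=|{\bf s}_i-{\bf t}_j-{\bf b}|$, and we call the smallest of them $d({\bf b})$. The MC Glauber cross section with $\snn=\sigma$ is
\begin{equation}
\Sigma(\sigma)=\int\dd^2b\,P(b;r),\quad
P(b;r)={\rm Prob}[d({\bf b})<r],
\label{eq:Sigma}
\end{equation}
where $\sigma=\pi r^2$. The number of binary collisions integrates over ${\bf b}$ to $A^2\sigma$, so the minimum-bias overlap is $\langle T_{AA}\rangle=A^2/\Sigma(\sigma)$ \cite{dEL}. The true per-event yield is likewise the hard cross section divided by the true inelastic cross section $\sigma_{AA}$. A fit to minimum-bias yields therefore measures $\sigma_{AA}$, and reports it as the number $\seff$ defined by
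\begin{equation}
\Sigma(\seff)=\sigma_{AA}.
\label{eq:eff}
\end{equation}
This also covers the 0--80\% class of the $W^\pm$ data, which misses less than 0.3\% of the overlap. Table~\ref{tab:floor} lists the values of $\Sigma$ that follow from Table~I of Ref.~\cite{EHKP}. Equation~(\ref{eq:fit}) amounts to $\sigma_{\rm PbPb}=7304^{+251}_{-233}$~mb.

Let $G(b)$ be the probability that two free nucleons collide inelastically. It is non-increasing and integrates to $\spp$. A model of shadowing assigns a collision probability $p$ to each configuration of nucleons, and $\sigma_{AA}=\int\dd^2b\,\langle p\rangle$. We assume only that the presence of other nucleons cannot make the collision less likely than it is for a single pair,
\begin{equation}
p\ge\max_{ij}G(b_{ij}).
\label{eq:M}
\end{equation}
This allows arbitrarily strong shadowing, since a whole row of nucleons may act as one. It holds in the Glauber model and in hot-spot models with additive eikonals. It also holds with Good-Walker fluctuations \cite{GW} and absorptive eigenamplitudes $0\le S_{ij}\le1$, where $p=1-\langle\prod S_{ij}\rangle^2\ge1-\langle S_{ij}\rangle^2$. Shadowed minijets are treated in Sec.~\ref{sec:minijets}.

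Regard $G$ as a function of the area $\sigma=\pi b^2$. The right-hand side of Eq.~(\ref{eq:M}) equals $\int[-\dd G(\sigma)]\,\theta(\sigma-\pi d^2)$. Averaging over configurations and integrating over ${\bf b}$ gives our main inequality,
\begin{equation}
\sigma_{AA}\ge F\equiv\int_0^\infty\Sigma(\sigma)\,[-\dd G(\sigma)].
\label{eq:floor}
\end{equation}
It holds for any distribution of nucleon positions, with any correlations. It is sharp, because the model $p=\max_{ij}G(b_{ij})$ reproduces proton-proton scattering and attains it.

For the black-disc nucleons of the Glauber fit, $G$ is a step function and $F=\Sigma(\spp)$. Hence
\begin{equation}
\seff\ge\spp\qquad\text{(black discs)}.
\label{eq:black}
\end{equation}
Only a grey nucleon edge leaves room for a suppression.

To describe the edge we take a Gaussian elastic amplitude that is black at the centre, $S=1-e^{-b^2/2B_{\rm el}}$. Then
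\begin{equation}
1-G=(1-e^{-\sigma/\sigma_*})^2,\quad \sigma_*=2\pi B_{\rm el}=\tfrac23\spp .
\label{eq:G}
\end{equation}
For $\spp=70$~mb this gives $B_{\rm el}=19.1~{\rm GeV}^{-2}$ and $\sigma_{\rm el}/\sigma_{\rm tot}=1/4$. The values measured at 7~TeV, where $\spp=71$~mb, are $19.7~{\rm GeV}^{-2}$ and 0.252 \cite{ATLASel}. An integration by parts turns Eq.~(\ref{eq:floor}) into
\begin{equation}
F=\Sigma(\spp)-\int_0^{\spp}\!\!(1-G)\,\dd\Sigma+\int_{\spp}^\infty\!G\,\dd\Sigma .
\label{eq:split}
\end{equation}
We bound the two integrals in turn.

For the first we use that $\Sigma$ is concave, a property of parallel sets due to Kneser \cite{Kneser}. In each configuration, the colliding impact parameters form a union of discs centred on the points ${\bf s}_i-{\bf t}_j$. The derivative of its area with respect to $\sigma$ is the sum, over the discs, of the fraction of the boundary circle that lies in the Voronoi cell of its centre. The cells are convex, so each fraction decreases with $\sigma$. Since $1-G$ increases while $\Sigma'$ decreases, Chebyshev's integral inequality gives
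\begin{equation}
\int_0^{\spp}(1-G)\,\dd\Sigma\le\sum_kW_k\,[\Sigma(\sigma_k)-\Sigma(\sigma_{k-1})]
\label{eq:cheb}
\end{equation}
for any partition. Here $W_k$ is the mean of $1-G$ over $[\sigma_{k-1},\sigma_k]$. It follows from the primitive $\sigma-\sigma_*(v+v^2/2)$, where $v=1-e^{-\sigma/\sigma_*}$. The $W_k$ increase with $k$, so $\Sigma$ may be replaced by a lower bound at any interior node. Appendix~\ref{app:small} supplies such bounds at 2 and 8~mb. The sum is evaluated in Table~\ref{tab:floor} and equals 410~mb.

\begin{table}[t]
\caption{Evaluation of Eq.~(\ref{eq:cheb}) for Pb+Pb. The first two values of $\Sigma$ are the lower bounds of Appendix~\ref{app:small}. The others are $208^2/\langle T_{AA}\rangle$ from Ref.~\cite{EHKP}.}
\label{tab:floor}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\sigma_k$ [mb] & $\Sigma(\sigma_k)$ [mb] & $W_k$ & $k$th term [mb]\\
\hline
2    & 4830 & 0.0006 & 2.9\\
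8    & 5920 & 0.0113 & 12.3\\
29.5 & 7072 & 0.1136 & 130.9\\
41.5 & 7304 & 0.2836 & 65.8\\
57.7 & 7556 & 0.4274 & 107.7\\
70   & 7719 & 0.5550 & 90.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the second integral, note that $d$ changes by at most $\delta$ when ${\bf b}$ is shifted by $\delta$. Thus $P(b+\delta;r+\delta)\ge P(b;r)$, and $P(b;r+\delta)\ge P(0;r)$ for $b<\delta$. Let $r_0=1.493$~fm be the radius that corresponds to 70~mb, and let $D=\int_0^\infty P(b;r_0)\,\dd b$. Then $\Sigma$ grows by at least $2\pi D\delta$ between the radii $r_0$ and $r_0+\delta$. At $r=0.505$~fm (8~mb), Appendix~\ref{app:small} gives $\int P\,\dd b>13.65$~fm and $P(0;r)>0.999$. The same shift then gives $D>14.6$~fm. With $\int_{r_0}^\infty G\,\dd r=0.169$~fm we find
\begin{equation}
\int_{\spp}^\infty G\,\dd\Sigma\ge2\pi D\int_{r_0}^\infty G\,\dd r\ge154~{\rm mb}.
\end{equation}

Together these give $F\ge(7719-410+154)$~mb. By concavity and the last two rows of Table~\ref{tab:floor}, $\Sigma(50~{\rm mb})\le7454$~mb. We conclude that
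\begin{equation}
\sigma_{\rm PbPb}>7.46~{\rm b},\qquad\seff>50~{\rm mb}.
\label{eq:result}
\end{equation}
No mechanism obeying Eq.~(\ref{eq:M}) reaches the central value in Eq.~(\ref{eq:fit}). At most 63\% of the fitted deficit in $\sigma_{\rm PbPb}$ can be due to shadowing.

The evaluation above is conservative. One may instead continue Table~\ref{tab:floor} with its end slopes, $\dd\Sigma/\dd\ln\sigma=680$~mb below 29.5~mb and $\dd\Sigma/\dd r=119$~fm above 70~mb. This gives $F\approx7.56$~b and $\seff\approx58$~mb, at the upper end of the interval in Eq.~(\ref{eq:fit}). These two numbers are an estimate of the exact minimum and not a proven bound.

Three qualifications apply to Eq.~(\ref{eq:result}), though not to Eqs.~(\ref{eq:floor}) and (\ref{eq:black}). First, Appendix~\ref{app:small} treats the nucleons as independent, and so neglects the hard core and the recentring of the MC code \cite{TGMC}. The weight of these inputs is small: a 1\% change in all of them moves the limit by less than 10~mb. Second, the limit depends on the profile. Multiplying $G$ by 0.99, for example, lowers it to 7.38~b. Third, the nucleon distribution is that of Ref.~\cite{EHKP}. A sharper nuclear surface does lower $\sigma_{\rm PbPb}$ \cite{Xu}, but this is a change of geometry and not shadowing.

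Since Eq.~(\ref{eq:fit}) is a measurement of $\sigma_{\rm PbPb}$, it can be combined with the ALICE result. We use its upper error and neglect correlations between the two centrality calibrations. The average is $7.49\pm0.18$~b, or $\seff=53^{+13}_{-11}$~mb by interpolation in Table~\ref{tab:floor}. The part of this $\Delta\chi^2\le1$ interval that obeys Eq.~(\ref{eq:result}) is
\begin{equation}
50~{\rm mb}<\seff<66~{\rm mb}.
\end{equation}
Its width is 16~mb, against 28~mb in Eq.~(\ref{eq:fit}). The free value of 70~mb is 1.3 standard deviations from the average.

\section{Centrality dependence}

The limit carries over to centrality classes ordered by impact parameter. Let $H(u)$ be the nuclear overlap at $\pi b^2=u$. It is a decreasing function fixed by the nuclear density. The class from the fraction $c$ to 100\% has cross section $(1-c)\sigma_{AA}$, and $p\le1$ implies that it begins at $u\ge c\,\sigma_{AA}$. Equation~(\ref{eq:floor}) then gives
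\begin{equation}
\langle T_{AA}\rangle_{[c,1]}\le\frac{1}{(1-c)F}\int_{cF}^\infty H(u)\,\dd u .
\end{equation}
If $\langle p\rangle=1$ out to the edge of a class $[c_1,c_2]$, we have more precisely
\begin{equation}
\langle T_{AA}\rangle_{[c_1,c_2]}=\frac{1}{c_2-c_1}\int_{c_1}^{c_2}H(c\,\sigma_{AA})\,\dd c .
\end{equation}
Shadowing enters here only through $\sigma_{AA}$. It therefore acts exactly like the anchor-point shift of Ref.~\cite{JL}, and its effect is largest at $\sigma_{AA}=F$.

Table~\ref{tab:cent} shows the size of this effect. Its entries are interpolated from the multiplicity classes of Ref.~\cite{EHKP}, so outside minimum bias they are indicative. In the 60--80\% class, the 29\% rescaling used there to remove the peripheral rise is cut to about 17\% by Eq.~(\ref{eq:result}), and to about 10\% at the estimated minimum.

\begin{table}[t]
\caption{Ratio of $\langle T_{AA}\rangle$ to its value at $\snn=70$~mb.}
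\label{tab:cent}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Fit \cite{EHKP} & Limit (\ref{eq:result}) & Estimated $F$\\
$\sigma_{\rm PbPb}$ [b] & 7.30 & 7.46 & 7.56\\
\hline
0--100\% & 1.057 & 1.035 & 1.022\\
40--50\% & 1.16 & 1.09 & 1.06\\
50--60\% & 1.21 & 1.13 & 1.08\\
60--80\% & 1.29 & 1.17 & 1.10\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Minijets with local shadowing}
\label{sec:minijets}

It remains to see why the minijet model appeared to support Eq.~(\ref{eq:fit}). In that model $1-p=e^{-\chi}$, where $\chi$ is the transverse overlap of the two parton densities, summed over flavours and momentum fractions with positive weights. Suppose that each nuclear density obeys the bound of Ref.~\cite{ADS},
\begin{equation}
g_A({\bf x})\ge\max_i g_N({\bf x}-{\bf s}_i).
\label{eq:gmax}
\end{equation}
This is true whenever the parton density is a non-decreasing function of the summed nucleon thickness, with the same function for a free nucleon. Then $\chi\ge\chi_{\rm pp}(b_{ij})$ for every pair, and Eq.~(\ref{eq:M}) follows.

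The calculation of Ref.~\cite{EHKP} instead applies the spatially averaged nuclear modification to every nucleon. An isolated nucleon in the surface is then as shadowed as one in the core, which violates Eq.~(\ref{eq:M}). What is computed is an average over pairs, and such an average does not determine $\seff$. To see this, start from the black-disc model, keep the closest colliding pair of each event, and keep every other collision with probability $\eta$. The mean cross section per pair becomes $\eta\,\spp+(1-\eta)\Sigma(\spp)/A^2$, which is 41.4~mb at $\eta=0.59$. Yet $\sigma_{AA}$ and the minimum-bias hard yields are unchanged. This supports the use of the free cross section as the collision trigger in generators with shadowed minijets, such as MC-EKRT \cite{MCEKRT}.

The model that attains Eq.~(\ref{eq:floor}) is itself extreme, since its pairs screen each other across the whole nucleus. We say that shadowing has range $\ell$ if
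\begin{equation}
1-p\le\prod_{(ij)}\,[1-G(b_{ij})]
\label{eq:L}
\end{equation}
for every set of pairs whose connecting segments are at least $\ell$ apart. Nothing is assumed about its strength at shorter distances. Define
\begin{equation}
K[G]=\int\dd^2\delta\;G(\delta)\,I_0(\delta/a),
\end{equation}
where $a$ is the surface diffuseness and $I_0$ is the modified Bessel function. We take $K[G]$ to be finite, and let $\sigma_\infty$ be the area of the black disc with the same $K$.

Consider two identical nuclei with Poisson-distributed nucleons and a Woods-Saxon density, and let the radius $R$ grow at fixed central density, $a$ and $\ell$. We prove in Appendix~\ref{app:large} that Eq.~(\ref{eq:L}) implies
\begin{equation}
\liminf_{R\to\infty}\seff\ge\sigma_\infty\ge\spp .
\label{eq:large}
\end{equation}
The second inequality holds because $I_0$ is increasing and $0\le G\le1$, so that the black disc minimizes $K$ at fixed $\spp$. If $G$ has bounded support and $p$ does not exceed its unshadowed value, then $\seff\to\sigma_\infty$. In this limit shadowing has no effect on $\seff$ at all. The reason is that grazing collisions of large nuclei are decided where both nuclei are dilute.

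The first inequality covers minijet models that obey Eq.~(\ref{eq:gmax}) with a Gaussian nucleon of width $w$. For each pair, a fraction $\zeta=1-e^{-\ell^2/4w^2}$ of $\chi_{\rm pp}$ comes from within $\ell/2$ of its midpoint. These discs are disjoint for the sets in Eq.~(\ref{eq:L}), which therefore holds with $1-G$ replaced by $(1-G)^\zeta$. Letting $\ell\to\infty$ after $R\to\infty$ restores $G$.

For Eq.~(\ref{eq:G}) and $a=0.546$~fm one finds $\sigma_\infty\approx95$~mb. The limit is approached only logarithmically in $R$, so this is not a prediction for lead. It does show that the asymptotic departure from $\spp$ is opposite in sign to the fitted one.

\section{Summary}

The nucleon-nucleon cross section fitted to electroweak boson yields is a way of quoting the inelastic nucleus-nucleus cross section. We have found the exact minimum of the latter over all shadowing mechanisms that leave a nucleus at least as opaque as its nucleons. Black discs allow no suppression. A realistic profile gives $\seff>50$~mb for the geometry of Ref.~\cite{EHKP}, and together with the ATLAS and ALICE data this leaves 50--66~mb. For shadowing of finite range the suppression disappears in large nuclei. We have not proved that it disappears already in lead.

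The present boson data are compatible with these limits within their errors. If more precise data confirm the central value $\sigma_{\rm PbPb}=7.30$~b, shadowing of this kind cannot be the whole explanation. The remainder would have to come from the nuclear surface, the event normalization or the hard cross section.

\appendix

\section{$\Sigma$ at small cross sections}
\label{app:small}

We take 208 independent nucleons with the density $\rho_0/[1+e^{(|{\bf r}|-R)/a}]$, where $R=6.62$~fm, $a=0.546$~fm \cite{TGMC} and $\rho_0=0.1604~{\rm fm}^{-3}$. Lengths are in fm throughout. Given one nucleus, the probability of no collision has the form $(1-q)^A\le e^{-Aq}$. Applying this to each nucleus in turn, we may replace both by Poisson processes. We may also lower their thickness $T$, since this can only lower $P$.

{\it A simpler thickness.} We use
\begin{equation}
T(s)\ge\tau(s)\equiv\left[0.9+1.25\,e^{(s-R)/a}\right]^{-1}.
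\end{equation}
At $s=5,5.5,\dots,8$, quadrature gives $T\ge1.337$, 1.107, 0.832, 0.544, 0.302, 0.146 and 0.0651, so $T/\tau>1.028$ at these nodes. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\ln T$ lies above its chords. Since $(\ln\tau)''\ge-1/4a^2$, $\ln\tau$ exceeds its chords by at most $0.0263<\ln1.028$. For $s<5$ we have $T>1/0.9$. For $s>8$ the bound follows from $|(\ln T)'|\le1/a$, which $T$ inherits from the density.

{\it The probability of no collision.} The next step is a variant of Janson's inequality \cite{Janson}, which we prove directly. Let $\tau_A$ and $\tau_B$ be the two thicknesses, now in a common frame. Let $m_A({\bf x})$ and $m_B({\bf x})$ be their integrals over the disc of radius $r$ around ${\bf x}$, and put $\psi(m)=(1-e^{-m})/m$. Then $\Lambda\equiv-\ln(1-P)$ obeys
\begin{equation}
\Lambda\ge\!\!\int\limits_{|{\bf s}-{\bf t}|<r}\!\!\dd^2s\,\dd^2t\;
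\tau_A({\bf s})\,\tau_B({\bf t})\,\psi(m_A({\bf t}))\,\psi(m_B({\bf s})).
\label{eq:janson}
\end{equation}
Scale $\tau_A$ by $\lambda\in[0,1]$ and condition on no collision. Then $\dd\Lambda/\dd\lambda$ is the integral of $\tau_A({\bf s})$ times the conditional probability of a $B$ nucleon within $r$ of ${\bf s}$. Given the $A$ nucleons, the $B$ nucleons are Poisson distributed on the free points, those farther than $r$ from every $A$ nucleon. The probability in question is then $1-e^{-X}\ge X\psi(m_B({\bf s}))$, where $X\le m_B({\bf s})$ is the integral of $\tau_B$ over the free part of the disc. Given the $B$ nucleons, the $A$ nucleons are Poisson distributed with intensity at most $\lambda\tau_A$. A point ${\bf t}$ is thus free with probability at least $e^{-\lambda m_A({\bf t})}$. Integrating over $\lambda$ gives Eq.~(\ref{eq:janson}).

{\it Averaging over the pair separation.} Fix the midpoint ${\bf x}$ of ${\bf s}$ and ${\bf t}$, and apply Jensen's inequality to the logarithm of the integrand. Three estimates are needed for $\sigma\le8$~mb.

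(i) For $s\ge0.5$ we have $\nabla^2\ln\tau\ge-1/4a^2-1/5a>-1.21$, while $\ln\tau$ varies by less than $10^{-4}$ in $s<1.3$. The mean of $\ln\tau$ over a disc of radius $r/2$ is therefore less than $0.01$ below its central value, since $1.21\,r^2/32<0.01$.

(ii) The function $1/\psi$ is convex and $m\le m_0=\sigma/0.9$. Hence $1/\psi(m)\le1+c_0m$, with $c_0=[1/\psi(m_0)-1]/m_0$.

(iii) The concave function $\ln\tau$ lies below its tangent plane, whose slope is at most $1/a$. The mean of $m_A$ is thus at most $\sigma j(r/a)j(r/2a)\,\tau_A({\bf x})$, where $j(z)=2I_1(z)/z$. The same holds for $m_B$.

These estimates give
\begin{equation}
\Lambda\ge0.98\,\sigma\!\int\!\dd^2x\;\vartheta_A\vartheta_B,\quad
\vartheta=\frac{1/\alpha}{1+e^{(s-s_\alpha)/a}},
\label{eq:theta}
\end{equation}
where $s_\alpha=R+a\ln(\alpha/1.25)$ and $\alpha\ge0.9+c_0\sigma j(r/a)j(r/2a)$. We may take $\alpha=1.43$ at 8~mb and $\alpha=1.01$ at 2~mb.

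{\it The overlap integral.} Let $s_1$ and $s_2$ be the distances of ${\bf x}$ from the two centres. Put $v=s_1+s_2-b$ and $q=s_1-s_2$. For $v>0$ and $|q|<b$,
\begin{equation}
\frac{\dd^2x}{\dd v\,\dd q}=\frac{(b+v)^2-q^2}{2\sqrt{v(2b+v)(b^2-q^2)}}
\ge\sqrt{\frac{b}{8v}}\left(1-\frac{q^2}{b^2}\right).
\label{eq:jac}
\end{equation}
The last expression is negative for $|q|>b$, so the $q$ integral may be extended to the real line. With $\omega=(b+v-2s_\alpha)/a$, the product of the two Fermi functions has integral $2a\omega/(e^\omega-1)$ and $\langle q^2\rangle=a^2(4\pi^2+\omega^2)/3$. Setting $v=ay^2$, we obtain
\begin{equation}
\Lambda\ge\frac{0.98\,\sigma a\sqrt{2ab}}{\alpha^2}\int_0^\infty\!\frac{\omega\,\dd y}{e^\omega-1}
\left[1-\frac{a^2(4\pi^2+\omega^2)}{3b^2}\right].
\label{eq:Lam}
\end{equation}
Table~\ref{tab:Lam} lists the values. The right-hand side of Eq.~(\ref{eq:theta}) is a convolution of radially decreasing functions and so decreases with $b$. The value at 10~fm therefore holds for all smaller $b$. Integrating $1-e^{-\Lambda}$, for which the trapezoidal rule on this grid suffices, gives $\Sigma(8~{\rm mb})\ge5920$~mb and $\Sigma(2~{\rm mb})\ge4830$~mb. At 8~mb it also gives $\int P\,\dd b>13.65$~fm.

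\begin{table}[t]
\caption{The lower bound (\ref{eq:Lam}) on $\Lambda$, rounded down.}
\label{tab:Lam}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$b$ [fm] & 10 & 11 & 12 & 13 & 14 & 15 & 16 & 17\\
\hline
8 mb & 7.1 & 4.8 & 2.78 & 1.29 & 0.47 & 0.136 & 0.033 & 0.007\\
2 mb & 3.04 & 1.96 & 1.05 & 0.44 & 0.148 & 0.040 & 0.009 & 0.002\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Large nuclei}
\label{app:large}

Below, $c$ and $C$ are positive constants independent of $R$, and $\Lambda=-\ln(1-\langle p\rangle)$. Put $s_0=R+a\ln(\rho_0a^2\sqrt{2\pi Ra})$. Integrating the Woods-Saxon tail along the beam gives
\begin{equation}
T(s)=[1+o(1)]\,a^{-2}e^{-(s-s_0)/a},
\end{equation}
uniformly for $s_0-C\le s\le s_0+a\ln^2R$. For all $s\ge R$ we have $T\le C\sqrt{s/R}\,e^{-(s-s_0)/a}$.

Write $b=2s_0+a\beta$, and call $s_1,s_2>s_0$ the dilute zone. In the variables of Eq.~(\ref{eq:jac}) it is $|q|<a\beta+v$. For $\beta=O(\ln R)$ the Jacobian tends to $\sqrt{b/8v}$ wherever the integrand is appreciable, so
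\begin{equation}
\int_{\rm dilute}\!\!T_AT_B\,\dd^2x=\left[1+o(1)+O(\beta^{-1})\right]N,
\end{equation}
where $N=a^{-2}\sqrt{\pi R/a}\;\beta e^{-\beta}$. Separating the two nucleons by a fixed vector $\boldsymbol\delta$ multiplies the integrand by $[1+o(1)]e^{-\delta_\parallel/a}$, with $\delta_\parallel$ the component along ${\bf b}$. The angular average of this factor is $I_0(\delta/a)$. Define $\beta_e>1$ by $a^2N=1$, so that $\beta_e\sim\frac12\ln R$. Let $b_e=2s_0+a\beta_e$ and $\xi=\beta-\beta_e$. At fixed $\xi$ we then have $a^2N\to e^{-\xi}$.

{\it Lower bound.} Place squares of side $L$ on a grid of period $L+\ell$. From each square that holds exactly one nucleon of each nucleus, select that pair. Equation~(\ref{eq:L}) applies to the selected pairs, and different squares are independent. Thus $\Lambda$ is at least the sum over squares of $e^{-n_A-n_B}\iint T_AT_BG$, where $n_A$ and $n_B$ are the mean occupations. Since $|(\ln T)'|\le1/a$, we have $n_A\le C_LT_A({\bf s})$ at every point of the square, and similarly for $n_B$. Averaging over the position of the grid gives
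\begin{equation}
\Lambda\ge\!\int\!\dd^2s\,\dd^2t\;T_A({\bf s})T_B({\bf t})\,G_L({\bf s}-{\bf t})\,e^{-C_L[T_A({\bf s})+T_B({\bf t})]},
\end{equation}
where $G_L=G\,(L-|\delta_x|)_+(L-|\delta_y|)_+/(L+\ell)^2$ increases to $G$ as $L\to\infty$.

The last exponential tends to one where $s_1,s_2>s_0+a\sqrt\beta$. This region carries all but a fraction $O(\beta^{-1/2})$ of $N$. At fixed $\xi$, therefore, $\liminf\Lambda\ge K_Le^{-\xi}/a^2$, where $K_L=\int G_L\,e^{-\delta_\parallel/a}\dd^2\delta$ increases to $K[G]$.

The exponential is also bounded below throughout the dilute zone. For $1\le\beta\le\beta_e$ this gives $\Lambda\ge cN\ge c\,e^{|\xi|}/(1+|\xi|)$. For $\beta<1$, there are $c\sqrt R$ squares along the perpendicular bisector of the centres in which $T_A,T_B\ge c$. Selecting the closest pair in each of them gives $\Lambda\ge c\sqrt R$.

We may now use dominated convergence for $\xi<0$ and Fatou's lemma for $\xi>0$. With Euler's constant $\gamma$,
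\begin{equation}
\int\dd\xi\,\big[1-e^{-ke^{-\xi}}-\theta(-\xi)\big]=\gamma+\ln k .
\end{equation}
Letting $L\to\infty$ after $R\to\infty$, we find
\begin{equation}
\sigma_{AA}\ge\pi b_e^2+2\pi b_ea\left[\gamma+\ln\frac{K[G]}{a^2}+o(1)\right].
\label{eq:asym}
\end{equation}

{\it Upper bound without shadowing.} Let the pairs collide independently, and let $G$ vanish beyond a distance $r$. Remove the $B$ nucleons with $s_1<s_0$ and the $A$ nucleons with $s_2<s_0$. Their mean number is $n=O(\sqrt R\,e^{-\beta})=O(N/\beta)$. Every remaining colliding pair lies within $r$ of the dilute zone, so at fixed $\xi$ the mean number of such pairs is $\mu=[1+o(1)]K[G]N$.

Given the remaining $B$ nucleons, the probability of no collision is at least $\exp(-\int T_A\sum_jG)$, with the integral taken over $s_2>s_0$. By Jensen's inequality its average is at least $e^{-\mu}$. Hence $\Lambda\le n+\mu$. The global bound on $T$ gives $n+\mu\le Ce^{-\xi/2}$ for all $\xi>0$. Dominated convergence then yields the reverse of Eq.~(\ref{eq:asym}).

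The black-disc model satisfies the assumptions of both bounds. Thus $\Sigma(\sigma)$ equals the right-hand side of Eq.~(\ref{eq:asym}), with $K$ evaluated for a disc of area $\sigma$. This $K$ increases strictly with $\sigma$, and Eq.~(\ref{eq:large}) follows from Eq.~(\ref{eq:eff}). If $G$ has bounded support and $p$ is at most its unshadowed value, both bounds apply to $\sigma_{AA}$ and $\seff\to\sigma_\infty$.

\end{document}
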